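\documentclass[a4paper,11pt]{amsart}
\usepackage[left=1.0in,right=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{ThmInt}{Theorem}
\renewcommand{\theThmInt}{\Alph{ThmInt}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Set}[Thm]{Setup}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Ku}{\mathcal{K}\!u}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
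\newcommand{\sF}{\mathsf{F}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}

\title[A short proof of the Refined Derived Torelli Theorem]{A short proof of the Refined Derived Torelli Theorem\\ for Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Stellari and Zhao that a Fourier--Mukai equivalence between the Kuznetsov components of two Enriques surfaces forces the surfaces to be isomorphic. Their analysis of spherical and pseudoprojective objects is replaced by the splitting of one triangle, and generic and non-generic surfaces are treated together.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An Enriques surface $X$ can be recovered from its bounded derived category $\Db(X)$. This is the Derived Torelli Theorem, due to Bridgeland and Maciocia \cite{BM} over the complex numbers and to Honigs, Lieblich and Tirabassi \cite{HLT} in odd characteristic. Throughout, the ground field $\K$ is algebraically closed and $\operatorname{char}\K\neq2$.

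By work going back to Zube \cite{Zu}, the category $\Db(X)$ contains an exceptional collection of ten line bundles. The collection splits into mutually orthogonal blocks, and consecutive members of a block differ by a $(-2)$-curve (see Setup \ref{setup}). If $\cL$ is the subcategory it generates, then the \emph{Kuznetsov component} is defined by the semiorthogonal decomposition
\[
\Db(X)=\langle\Ku(X,\cL),\cL\rangle.
\]

Li, Nuer, Stellari and Zhao \cite{LNSZ} showed that $\Ku(X,\cL)$ already determines $X$ when all blocks have length one, which is the generic case. Li, Stellari and Zhao \cite{LSZ} then removed this restriction. Our purpose is to give a simpler proof of their result, the \emph{Refined Derived Torelli Theorem}.

\begin{ThmInt}[Li--Stellari--Zhao]\label{thm:main}
Let $X$ and $Y$ be Enriques surfaces over $\K$, with subcategories $\cL\subseteq\Db(X)$ and $\cM\subseteq\Db(Y)$ as above. If there is an equivalence $\Ku(X,\cL)\to\Ku(Y,\cM)$ of Fourier--Mukai type, then $X\cong Y$.
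\end{ThmInt}

This is one of many categorical Torelli theorems; see \cite{PS} for a survey and \cite{El,LZ} for recent results on Fano varieties. The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{LSZ}, and we keep its plan, which comes from \cite{LNSZ}. The line bundles of the $i$th block all project to one object $S_i$ of $\Ku(X,\cL)$. Once these objects are characterized intrinsically, an equivalence of Kuznetsov components can be extended, one line bundle at a time, until the Derived Torelli Theorem applies.

The difficulty lies in the characterization. In \cite{LSZ} the shifts of the $S_i$ are shown to be the only $3$-spherical and $3$-pseudoprojective objects. The spherical case is reduced to \cite[Proposition 4.10]{LNSZ}. The pseudoprojective case takes a study of the Serre functor of $\cL$, estimates on Ext groups and a long analysis of compositions of morphisms \cite[Lemmas 1.9, 2.10 and 2.11]{LSZ}.

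We replace all of this by the following observation. Let $A\in\Ku(X,\cL)$ have only scalar endomorphisms and no negative self-extensions, and suppose that the Serre functor of $\Ku(X,\cL)$ sends $A$ to $A[3]$. As in \cite[Section 2.2]{LSZ}, there is a triangle $A\otimes\omega_X[1]\to A\to G$ with $G\in\cL$. The new step is to \emph{project this triangle back to the Kuznetsov component}, where it becomes
\[
A[2]\to A\to B,\qquad B\in\langle S_1,\dots,S_c\rangle.
\]
The first arrow vanishes, so $B\cong A\oplus A[3]$, and the self-extension of $B$ of lowest degree is given by the identity of $A$. On the other hand, every non-zero object of $\langle S_1,\dots,S_c\rangle$ has a non-zero self-extension of lowest degree which factors through a shift of some $S_i$. Hence $A$ is a shift of $S_i$. The resulting Theorem \ref{thm:class} assumes nothing about the positive self-extensions of $A$, and it contains the classification in \cite{LSZ}.

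Section \ref{sec:sod} describes the objects $S_i$, Section \ref{sec:class} carries out the argument above, and Section \ref{sec:proof} extends the equivalence. No result of \cite{LNSZ} or \cite{LSZ} is used in the proofs. Besides textbook material \cite{Huy}, we use only the Derived Torelli Theorem and the fact that projection functors have Fourier--Mukai kernels, both of which are also used in \cite{LSZ}.

Two further sources of ideas should be mentioned. The projected triangle reflects the principle that a power of the Serre functor of a residual category is often a spherical twist up to shift; see Kuznetsov and Perry \cite{KP}, and Halpern-Leistner and Shipman \cite{HLS} for the link between spherical functors and $4$-periodic decompositions. The rearrangement of filtrations in Lemma \ref{lem:lowest} is standard in the theory of simple-minded collections (see e.g.\ \cite{KY}), and approaching spherical objects through the larger class of bricks is the viewpoint of Hara and Wemyss \cite{HW}.

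\section{Semiorthogonal decompositions on Enriques surfaces}\label{sec:sod}

We fix the notation and then make the only geometric computation of the paper.

\subsection{Projections and Serre functors}

All categories and functors are $\K$-linear, all functors are derived, and triangles are distinguished. Angle brackets denote the smallest strictly full triangulated subcategory containing the given objects. Its objects are the iterated extensions of shifts of the given ones. Two objects $E$ and $F$ are \emph{orthogonal} if $\RHom(E,F)=\RHom(F,E)=0$, and similarly for subcategories.

Let $X$ be a smooth projective variety and let $\cA\subseteq\Db(X)$ be \emph{admissible}, that is, a full triangulated subcategory whose embedding $\alpha$ has both adjoints. Subcategories generated by exceptional collections are admissible, and so are their left and right orthogonals \cite{BK}. We write $\alpha^!$ for the right adjoint and omit $\alpha$ from the notation. Every $E\in\Db(X)$ fits into a triangle
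\begin{equation}\label{eq:proj}
\alpha^!E\to E\to E',\qquad E'\in\cA^\perp.
\end{equation}
The functor $\alpha^!$ is the identity on $\cA$ and vanishes on $\cA^\perp$. If $\sS_X$ is the Serre functor of $\Db(X)$, then by adjunction $\sS_\cA=\alpha^!\circ\sS_X|_\cA$ is the Serre functor of $\cA$.

\subsection{Enriques surfaces and their Kuznetsov components}

The theorem being refined is the following; see \cite[Proposition 6.1]{BM} and \cite[Theorem 1.1]{HLT}.

\begin{Thm}[Derived Torelli Theorem]\label{thm:DT}
If $X$ and $Y$ are Enriques surfaces over $\K$ and there is an exact equivalence $\Db(X)\cong\Db(Y)$, then $X\cong Y$.
\end{Thm}

We work in the setting of \cite{LSZ}.

\begin{Set}\label{setup}
Let $X$ be an Enriques surface and let $\cL=\langle\cL_1,\dots,\cL_c\rangle\subseteq\Db(X)$, where $c\geq0$ and
\begin{enumerate}
\item[(a)] the \emph{blocks} $\cL_1,\dots,\cL_c$ are pairwise orthogonal;
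\item[(b)] $\cL_i$ is generated by an exceptional collection of line bundles $L^i_1,\dots,L^i_{n_i}$, with $n_i\geq1$;
\item[(c)] $L^i_{j+1}=L^i_j\otimes\cO_X(R^i_j)$, where $R^i_1,\dots,R^i_{n_i-1}$ is a chain of $(-2)$-curves. That is, these are smooth rational curves, and $R^i_j\cdot R^i_l$ equals $-2$ if $j=l$, equals $1$ if $|j-l|=1$, and vanishes otherwise.
\end{enumerate}
We put $\cK=\Ku(X,\cL):=\cL^\perp$ and denote by $\zeta^!\colon\Db(X)\to\cK$ the right adjoint of the embedding.
\end{Set}

Theorem \ref{thm:main} concerns the case $n_1+\dots+n_c=10$, which occurs on every Enriques surface \cite[Proposition 3.5]{LNSZ}. We allow any number of line bundles in order to argue by induction.

Put $\tau:=(-)\otimes\omega_X$, so that $\sS_X=\tau[2]$ and $\tau^2\cong\mathrm{id}$. Serre duality gives $\cK={}^\perp(\tau\cL)$, whence
\begin{equation}\label{eq:serre}
\cK^\perp=\tau\cL,\qquad \zeta^!(\tau\cL)=0,\qquad \sS_\cK=\zeta^!\circ\tau[2].
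\end{equation}
Serre duality and (a) also show that
\begin{equation}\label{eq:orth}
\cL_k\text{ is orthogonal to both }\cL_i\text{ and }\tau\cL_i\text{ whenever }k\neq i.
\end{equation}

\subsection{A computation inside one block}

As in \cite{LSZ}, we set $S_i:=\zeta^!L^i_1$. Everything we need to know about these objects follows from the next lemma.

\begin{Lem}\label{lem:block}
In Setup \ref{setup}, the following hold for each $i$.
\begin{enumerate}
\item[{\rm(1)}] $\zeta^!L^i_j\cong S_i$ for $1\leq j\leq n_i$.
\item[{\rm(2)}] There is a triangle
\begin{equation}\label{eq:S}
\tau L^i_{n_i}[1]\to S_i\to E,
\end{equation}
where $E\in\cL_i$ is a coherent sheaf whose quotient by its torsion subsheaf is $L^i_1$.
\end{enumerate}
\end{Lem}

\begin{proof}
We write $n$, $L_j$, $R_j$ for $n_i$, $L^i_j$, $R^i_j$. For $j<n$, let $Q_j:=L_{j+1}|_{R_j}$ be the cokernel of $L_j\hookrightarrow L_{j+1}$. The torsion line bundle $\omega_X$ is trivial on $R_j\cong\mathbb{P}^1$, so $Q_j\cong\tau Q_j\in\tau\cL$. Hence $\zeta^!Q_j=0$, which proves (1).

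For (2), put $L_{n+1}:=0$ and $Q_n:=L_n[1]$, so that for all $1\leq j\leq n$ we have a triangle
\[
Q_j[-1]\xrightarrow{\ d_j\ }L_j\to L_{j+1}\to Q_j.
\]
For $1\leq j,l\leq n$ we claim that
\begin{equation}\label{eq:Q}
\RHom(L_l,\tau Q_j)\cong
\begin{cases}
\K[-1]&\text{if }l=j,\\
\K&\text{if }l=j+1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, if $j<n$, then $L_l^\vee\otimes\tau Q_j$ is a line bundle on $R_j$ whose degree is, by (c), respectively $-2$, $0$ and $-1$. If $j=n$, then the left-hand side is $\RHom(L_n,L_l)^\vee[-1]$ by Serre duality, and (b) applies.

We now construct objects $E_1=L_1,E_2,\dots,E_{n+1}$ and triangles
\begin{equation}\label{eq:E}
\tau Q_j\to E_{j+1}\to E_j\xrightarrow{\ u_j\ }\tau Q_j[1]\qquad(1\leq j\leq n)
\end{equation}
such that, for $1\leq l\leq n$ and $1\leq j\leq n+1$,
\begin{equation}\label{eq:dual}
\RHom(L_l,E_j)\cong\K\ \text{ if }l=j,\qquad\RHom(L_l,E_j)=0\ \text{ if }l\neq j.
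\end{equation}
For $E_1$, condition \eqref{eq:dual} holds by (b). Given $E_j$ with $j\leq n$, choose a non-zero $s\colon L_j\to E_j$. Since $\Hom(L_{j+1},E_j)=0$, we have $s\circ d_j\neq0$. The Serre duality pairing is non-degenerate, so there is a morphism
\[
u_j\colon E_j\to\sS_X(Q_j[-1])=\tau Q_j[1]
\]
with $u_j\circ s\circ d_j\neq0$. Define $E_{j+1}$ by \eqref{eq:E}. As $u_j\circ s\neq0$, the map $\RHom(L_j,u_j)$ is a non-zero map between one-dimensional spaces, and so $\RHom(L_j,E_{j+1})=0$. For $l\neq j$ we have $\RHom(L_l,E_{j+1})\cong\RHom(L_l,\tau Q_j)$. By \eqref{eq:Q}, the object $E_{j+1}$ satisfies \eqref{eq:dual}.

The last object $E_{n+1}$ lies in $\cL_i^\perp$ by \eqref{eq:dual}, and in $\cL_k^\perp$ for $k\neq i$ by \eqref{eq:orth}. Thus it lies in $\cK$. Since $\zeta^!$ kills every $\tau Q_j$, we get
\[
E_{n+1}\cong\zeta^!E_{n+1}\cong\zeta^!E_1=S_i.
\]
For $j<n$, the triangle \eqref{eq:E} exhibits $E_{j+1}$ as an extension of $E_j$ by the torsion sheaf $\tau Q_j\cong Q_j\in\cL_i$. Hence $E:=E_n$ has the required properties, and \eqref{eq:E} for $j=n$ is \eqref{eq:S}.
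\end{proof}

\section{Classifying Calabi--Yau bricks}\label{sec:class}

In this section we characterize the objects $S_i$ in terms of the category $\cK$ alone.

\subsection{Calabi--Yau bricks: examples and classification}

\begin{Def}
An object $A$ of a triangulated category is a \emph{brick} if $\Hom(A,A)\cong\K$ and $\Hom(A,A[t])=0$ for all $t<0$. If the category has a Serre functor $\sS$, then $A$ is \emph{$3$-Calabi--Yau} if $\sS(A)\cong A[3]$.
\end{Def}

By \eqref{eq:serre}, an object $A$ of $\cK$ is $3$-Calabi--Yau in $\cK$ if and only if
\begin{equation}\label{eq:CY}
\zeta^!\tau A\cong A[1].
\end{equation}

\begin{Lem}\label{lem:bricks}
The objects $S_1,\dots,S_c$ are pairwise orthogonal $3$-Calabi--Yau bricks in $\cK$.
\end{Lem}

\begin{proof}
Apply $\zeta^!\circ\tau$ to \eqref{eq:S}. Since $\zeta^!\tau E=0$, we get $\zeta^!\tau S_i\cong\zeta^!L^i_{n_i}[1]\cong S_i[1]$, which is \eqref{eq:CY}.

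By adjunction, $\Hom(S_i,S_k[t])\cong\Hom(S_i,L^k_1[t])$. For $k\neq i$ this vanishes, by \eqref{eq:S} and \eqref{eq:orth}. For $k=i$ and $t\leq0$ it is isomorphic to $\Hom(E,L^i_1[t])$, by \eqref{eq:S} and because there are no negative extensions between sheaves. The latter space is zero for $t<0$. For $t=0$ it is $\Hom(L^i_1,L^i_1)\cong\K$, as any map $E\to L^i_1$ kills the torsion subsheaf.
\end{proof}

The main point of the paper is that there are no other examples.

\begin{Thm}\label{thm:class}
In Setup \ref{setup}, the $3$-Calabi--Yau bricks of $\cK$ are, up to isomorphism, exactly the objects $S_i[t]$ with $1\leq i\leq c$ and $t\in\Z$.
\end{Thm}

\begin{Rem}
Although we do not need it, this recovers \cite[Theorem 2.7]{LSZ}. There a $3$-Calabi--Yau object $A$ is called $3$-spherical if $\RHom(A,A)\cong\K\oplus\K[-3]$, and $3$-pseudoprojective if $\RHom(A,A)\cong\bigoplus_{t=0}^3\K[-t]$. In both cases $A$ is a brick, hence a shift of some $S_i$. Conversely, put $V:=\K$ if $n_i=1$ and $V:=\K\oplus\K[-1]$ otherwise. By \eqref{eq:Q} and Serre duality, both $\RHom(E,L^i_1)$ and $\RHom(L^i_1,L^i_{n_i})$ are isomorphic to $V$. Applying $\RHom(-,L^i_1)$ to \eqref{eq:S} gives $\RHom(S_i,S_i)\cong V\oplus V^\vee[-3]$, all connecting maps being zero for degree reasons. So $S_i$ is $3$-spherical if $n_i=1$ and $3$-pseudoprojective otherwise.
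\end{Rem}

\subsection{Proof of Theorem \ref{thm:class}}

In view of Lemma \ref{lem:bricks}, we fix a $3$-Calabi--Yau brick $A$ of $\cK$ and show that it is a shift of some $S_i$.

\subsubsection*{Step 1: a split triangle}

By \eqref{eq:serre} and \eqref{eq:CY}, the triangle \eqref{eq:proj} for the object $\tau A$ has the form $A[1]\to\tau A\to\tau G$ with $G\in\cL$. Applying $\tau$ gives
\[
\tau A[1]\to A\to G.
\]
Applying $\zeta^!$ and using \eqref{eq:CY} once more gives
\[
A[2]\to A\to\zeta^!G.
\]
The first arrow is zero because $A$ is a brick. Moreover $\zeta^!(\cL)\subseteq\langle S_1,\dots,S_c\rangle$ by Lemma \ref{lem:block}~(1). Therefore
\begin{equation}\label{eq:split}
A\oplus A[3]\cong\zeta^!G\in\langle S_1,\dots,S_c\rangle.
\end{equation}

\subsubsection*{Step 2: self-extensions of lowest degree}

This step uses only that the $S_i$ are pairwise orthogonal bricks.

\begin{Lem}\label{lem:lowest}
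For every non-zero $B\in\langle S_1,\dots,S_c\rangle$ there is an integer $w$ such that
\begin{enumerate}
\item[{\rm(1)}] $\Hom(B,B[t])=0$ for all $t<w$;
\item[{\rm(2)}] some non-zero morphism $B\to B[w]$ factors through a shift of one of the $S_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
By orthogonality, $B$ is a direct sum of pairwise orthogonal objects, one in each $\langle S_i\rangle$. It is enough to treat each non-zero summand and take the smallest $w$. So assume that $B\in\langle S\rangle$ for a single brick $S$.

Choose morphisms $0=B_0\to B_1\to\dots\to B_m=B$ such that the cone of $B_{k-1}\to B_k$ is a shift $S[a_k]$, with $m$ as small as possible. We can arrange that $a_1\geq\dots\geq a_m$. Indeed, suppose that $a_k<a_{k+1}$. By the octahedral axiom, the cone $C$ of $B_{k-1}\to B_{k+1}$ fits into a triangle
\[
S[a_k]\to C\to S[a_{k+1}]\xrightarrow{\ e\ }S[a_k+1].
\]
Since $S$ is a brick and $a_k+1\leq a_{k+1}$, the morphism $e$ is zero or invertible. If it were invertible, then $C=0$ and two steps could be omitted, against the minimality of $m$. So $C\cong S[a_k]\oplus S[a_{k+1}]$, and the octahedral axiom lets us replace $B_k$ so as to exchange $a_k$ and $a_{k+1}$. Finitely many exchanges sort the sequence.

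As $a_m$ is now the smallest of the shifts,
\begin{equation}\label{eq:van}
\Hom(B_k,S[t])=0\qquad\text{for all }k\text{ and all }t<a_m.
\end{equation}
Put $w:=a_m-a_1$. If $t<w$, then $a_k+t<a_m$ for all $k$, so \eqref{eq:van} gives (1). For (2), let $\iota\colon S[a_1]\cong B_1\to B$ and $p\colon B\to S[a_m]$ be the natural maps, and consider
\[
B\xrightarrow{\ p\ }S[a_m]\xrightarrow{\ \iota[w]\ }B[w].
\]
We have $p\neq0$, since otherwise $S[a_m-1]$ would be a direct summand of $B_{m-1}$, contradicting \eqref{eq:van}. If the composition were zero, then $p$ would factor through $B'[w-1]$, where $B'$ is the cone of $\iota$. But $B'[w-1]$ is an iterated extension of the objects $S[a_k+w-1]$ with $k\geq2$, and $a_k+w-1<a_m$. Hence $\Hom(B,B'[w-1])=0$ by \eqref{eq:van}, and the composition is non-zero.
\end{proof}

\subsubsection*{Step 3: conclusion}

By \eqref{eq:split}, Lemma \ref{lem:lowest} applies to $B:=A\oplus A[3]$. Since $A$ is a brick, $\Hom(B,B[t])=0$ for $t<-3$, while $\Hom(B,B[-3])$ is one-dimensional and spanned by the composition
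\[
A\oplus A[3]\to A\to A[-3]\oplus A
\]
of the projection and the inclusion. Thus $w=-3$, and this composition factors through some $S_i[t]$. Then so does the identity of $A$, which makes $A$ a non-zero direct summand of $S_i[t]$. A brick is indecomposable, so $A\cong S_i[t]$.\qed

\section{Proof of the main theorem}\label{sec:proof}

It remains to extend an equivalence of Kuznetsov components across the line bundles.

\subsection{Extending Fourier--Mukai equivalences}

Let $X$ and $Y$ be smooth projective varieties, with admissible subcategories $\alpha\colon\cA\hookrightarrow\Db(X)$ and $\beta\colon\cB\hookrightarrow\Db(Y)$. A functor $\sF\colon\cA\to\cB$ is \emph{of Fourier--Mukai type} if, as a functor to $\Db(Y)$, it is isomorphic to the restriction of
\[
\Phi_\cE:=p_{Y*}(\cE\otimes p_X^*(-))
\]
for some kernel $\cE\in\Db(X\times Y)$. The projection functors of a semiorthogonal decomposition of $\Db(X)$ into admissible subcategories are given by kernels in $\Db(X\times X)$ \cite[Theorem 7.1]{Kuz}. In particular this holds for $\alpha^!$, which is a projection for $\Db(X)=\langle\cA^\perp,\cA\rangle$.

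The next statement is due to Li, Nuer, Stellari and Zhao \cite[Propositions 2.4 and 2.5]{LNSZ}. Like them, we obtain the new kernel as a cone. Starting from $\sF\circ\alpha^!$, rather than from a functor which kills ${}^\perp\cA$, shortens the verification.

\begin{Prop}\label{prop:ext}
Let $\sF\colon\cA\to\cB$ be an equivalence of Fourier--Mukai type, and let $L\in{}^\perp\cA$ and $M\in{}^\perp\cB$ be exceptional objects with $\sF(\alpha^!L)\cong\beta^!M$. Then $\sF$ extends to an equivalence $\langle\cA,L\rangle\to\langle\cB,M\rangle$ of Fourier--Mukai type which sends $L$ to $M$.
\end{Prop}

\begin{proof}
Choose $\cE$ with $\Phi:=\Phi_\cE\cong\sF\circ\alpha^!$. Since $\Phi(L)\cong\beta^!M$, rotating \eqref{eq:proj} gives a triangle
\[
N\xrightarrow{\ v\ }\Phi(L)\to M,\qquad N\in\cB^\perp.
\]
Let $f\colon L^\vee\boxtimes N\to\cE$ correspond to $v$ under the adjunction
\[
\Hom(L^\vee\boxtimes N,\cE)\cong\Hom(p_Y^*N,\cE\otimes p_X^*L)\cong\Hom(N,\Phi(L)),
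\]
and let $\Psi$ be the Fourier--Mukai functor whose kernel is the cone of $f$. We obtain triangles
\[
\RHom(L,C)\otimes N\to\Phi(C)\xrightarrow{\ \theta_C\ }\Psi(C),
\]
natural in $C\in\Db(X)$. For $C\in\cA$ the first term vanishes, so $\theta$ identifies $\Psi|_\cA$ with $\sF$. For $C=L$, the unit $N\to\RHom(L,L)\otimes N$ of the adjunction is invertible because $L$ is exceptional, and it identifies the first arrow with $v$. Hence $\Psi(L)\cong M$.

Full faithfulness of $\Psi$ on $\langle\cA,L\rangle$ can be checked on objects of $\cA$ and shifts of $L$. It holds on $\cA$. It holds on shifts of $L$, because $L$ and $M$ are exceptional. For $A\in\cA$, both $\Hom(L,A)$ and $\Hom(M,\sF(A))$ vanish. Finally, by naturality of $\theta$, the map induced by $\Psi$ on $\Hom(A,L)$ is, up to the isomorphism $\theta_A$, the composition
\[
\Hom(A,L)\xrightarrow{\ \Phi\ }\Hom(\Phi(A),\Phi(L))\xrightarrow{\ \theta_L\circ-\ }\Hom(\Phi(A),\Psi(L)).
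\]
The first arrow is bijective because $\alpha^!$ is right adjoint to $\alpha$ and $\sF$ is an equivalence. The second is bijective because $\Phi(A)\in\cB$ and $N\in\cB^\perp$. Thus $\Psi$ is fully faithful on $\langle\cA,L\rangle$, and its essential image is $\langle\cB,M\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $(X,\cL)$ and $(Y,\cM)$ be as in Setup \ref{setup}, with line bundles $L^i_j$ and $M^k_l$ and with projections $\zeta_X^!$ and $\zeta_Y^!$. We prove the sharper form of Theorem \ref{thm:main} given in \cite[Theorem 3.3]{LSZ}.

\begin{Thm}\label{thm:gen}
Every equivalence $\sF\colon\Ku(X,\cL)\to\Ku(Y,\cM)$ of Fourier--Mukai type extends to a Fourier--Mukai equivalence $\Psi\colon\Db(X)\to\Db(Y)$. Moreover, $\cL$ and $\cM$ have the same number of blocks. After reordering them, corresponding blocks have the same length and there are integers $t_i$ with $\Psi(L^i_j)\cong M^i_j[t_i]$ for all $i$ and $j$.
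\end{Thm}

\begin{proof}
We first show, by induction on the number of the $L^i_j$, that $\sF$ extends to a Fourier--Mukai equivalence $\Psi$ which maps the $L^i_j$ bijectively to the $M^k_l$, up to shifts.

Equivalences commute with Serre functors, so $\sF$ and its inverse preserve $3$-Calabi--Yau bricks. By Theorem \ref{thm:class}, if $\cL=0$ then neither Kuznetsov component contains one. In that case $\cM=0$ and we take $\Psi=\sF$. Otherwise, the same theorem gives
\[
\sF(\zeta_X^!L^1_1)\cong\zeta_Y^!(M^k_1[t])
\]
for some $k$ and $t$. The blocks are orthogonal, so we may reorder them to have $k=1$. By Proposition \ref{prop:ext}, $\sF$ extends to an equivalence of Fourier--Mukai type
\[
\langle\Ku(X,\cL),L^1_1\rangle\to\langle\Ku(Y,\cM),M^1_1\rangle
\]
which sends $L^1_1$ to $M^1_1[t]$. These two categories are the Kuznetsov components of the collections obtained by deleting $L^1_1$ and $M^1_1$. After discarding any empty block, the shorter collections again satisfy Setup \ref{setup}, so the induction hypothesis applies.

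Now, for two distinct members of the first collection, $\RHom(L^i_j,L^k_l)$ is non-zero exactly when $i=k$ and $j<l$, and then its lowest non-zero degree is $0$. The same is true for the second collection. Hence the bijection induced by $\Psi$ respects the blocks and the order inside them, and the shift is constant on each block.
\end{proof}

Under the hypotheses of Theorem \ref{thm:main}, Theorem \ref{thm:gen} gives $\Db(X)\cong\Db(Y)$, and so $X\cong Y$ by Theorem \ref{thm:DT}.\qed

\begin{thebibliography}{LNSZ}

\bibitem[BK]{BK} A.~Bondal, M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990), 519--541.

\bibitem[BM]{BM} T.~Bridgeland, A.~Maciocia, \emph{Complex surfaces with equivalent derived categories}, Math. Z. \textbf{236} (2001), 677--697.

\bibitem[El]{El} A.~Elagin, \emph{A categorical Torelli theorem for quartic del Pezzo surfaces}, arXiv:2603.26579.

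\bibitem[HLS]{HLS} D.~Halpern-Leistner, I.~Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. \textbf{303} (2016), 1264--1299.

\bibitem[HW]{HW} W.~Hara, M.~Wemyss, \emph{Spherical and semibrick classifications}, arXiv:2509.02009.

\bibitem[HLT]{HLT} K.~Honigs, M.~Lieblich, S.~Tirabassi, \emph{Fourier--Mukai partners of Enriques and bielliptic surfaces in positive characteristic}, Math. Res. Lett. \textbf{28} (2021), 65--91.

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[KY]{KY} S.~Koenig, D.~Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. \textbf{19} (2014), 403--438.

\bibitem[Kuz]{Kuz} A.~Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. \textbf{147} (2011), 852--876.

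\bibitem[KP]{KP} A.~Kuznetsov, A.~Perry, \emph{Serre functors and dimensions of residual categories}, arXiv:2109.02026.

\bibitem[LNSZ]{LNSZ} C.~Li, H.~Nuer, P.~Stellari, X.~Zhao, \emph{A refined Derived Torelli Theorem for Enriques surfaces}, Math. Ann. \textbf{379} (2021), 1475--1505; arXiv:1912.04332.

\bibitem[LSZ]{LSZ} C.~Li, P.~Stellari, X.~Zhao, \emph{A refined Derived Torelli Theorem for Enriques surfaces, II: the non-generic case}, arXiv:2104.13610.

\bibitem[LZ]{LZ} X.~Lin, S.~Zhang, \emph{Categorical Torelli theorem for smooth Fano varieties}, arXiv:2610.25428.

\bibitem[PS]{PS} L.~Pertusi, P.~Stellari, \emph{Categorical Torelli theorems: results and open problems}, arXiv:2201.03899.

\bibitem[Zu]{Zu} S.~Zube, \emph{Exceptional vector bundles on Enriques surfaces}, Math. Notes \textbf{61} (1997), 693--699.

\end{thebibliography}

\end{document}
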